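# Vortex flux and Berry phase of a pinned vortex ring in a toroidal Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study $N$ quantum vortices with logarithmic repulsion in a rotating toroidal trap. Their flux is known to vanish when the rotational field is tuned to cancel the Magnus field. We prove that no tuning is needed if the trap contains one weak defect. For a defect of strength $\lambda$, the flux is suppressed at every rotation frequency by a factor $\exp(-c\sqrt\lambda\,N^{1/2-C\sqrt\lambda})$. For very weak defects we obtain matching upper and lower bounds on the exponent, both of order $\sqrt{\lambda N}$. We also show that the Berry phase for carrying the defect round the torus measures the net Magnus and rotational field, up to a stretched-exponentially small error.

**Introduction**

A vortex in a superfluid film behaves like a charge in a magnetic field, with the atoms playing the part of flux quanta. Carrying it round a loop gives a Berry phase that counts the enclosed atoms [1], and this phase is the origin of the Magnus force [2]. Bhattacherjee [3] applied this picture to many vortices in a narrow rotating torus. He found a frequency $\Omega_C$ at which the rotational field cancels the Magnus field, so that the vortices stop circulating, and compared this with the Meissner effect. He also gave a Berry phase proportional to $1-\Omega/\Omega_C$. Both conclusions were read off from the vector potential, without solving the many-vortex problem. Later work has treated the geometric phase of an orbiting vortex [4] and the classical dynamics of necklaces of massive vortices in an annulus [5].

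The quantum circulation of vortices on a ring is a persistent current [6]. For electrons with short-range repulsion, one impurity suppresses this current by a power of the ring size [7]. Krive et al. [8] studied a pinned Wigner crystal ring by instanton methods, including Coulomb forces and the rigid tunnelling of a weakly pinned ring. Coulomb forces are expected to suppress tunnelling faster than any power [9], and forces of still longer range to give true crystalline order [10]. These results rest on an effective harmonic description of the chain. We know of no proof of pinning for the microscopic logarithmic Hamiltonian.

In this work, we give such a proof, and so extend the zero-flux state of [3] from a tuned frequency to all frequencies. No harmonic or semiclassical approximation is made. We control the clean ring by convexity, following Brascamp and Lieb [11]. The main step is a quantum form of Aubry's non-crossing lemma [12], which carries the pinning barrier from the defect to the whole ring, one length scale at a time.

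**Vortex Hamiltonian and vortex flux**

We start from the Hamiltonian of [3],

$$H_V=\sum_{i=1}^N\left[\frac{(\vec P_i-\kappa\vec A_i)^2}{2m_v}-\Omega(\vec X_i\times\vec P_i)_z\right]-\frac{\rho_s\kappa^2}{2\pi}\sum_{i<j}\ln\frac{|\vec X_i-\vec X_j|}{\xi}.\tag{1}$$

Here $\kappa=h/m$, $\rho_s$ is the mass density, $\xi$ is the coherence length and $m_v=\pi\rho_s\xi^2$. As in [3], the vortices are confined to a ring of radius $R$, on which the Magnus potential $\vec A$ has tangential component $-\rho_sR/2$. Completing the square, each vortex sees the phase

$$\varphi=\frac{2\pi m_vR^2}{\hbar}(\Omega-\Omega_C),\qquad \Omega_C=\frac{\kappa\rho_s}{2m_v}.\tag{2}$$

We measure lengths in units of the spacing $d=2\pi R/N$ and energies in units of $\hbar^2/m_vd^2$. We make two additions to Eqn.(1). The vortices have a hard core of diameter $b\in(0,1)$, so they move in single file. The trap has one defect $\lambda U(x)$, where $U$ is $C^2$ and vanishes for $|x|\ge r_0$. The configurations form the convex set

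$$\mathcal C=\{x\in\mathbb R^N:\ x_{j+1}-x_j>b\ \text{for all } j\},\qquad x_{j+N}:=x_j+N,$$

and the Hamiltonian is

$$H=\frac12\sum_{j=1}^N\Big(-i\partial_j-\frac\varphi N\Big)^2+W+\lambda\,\mathcal U,\qquad W=\sum_{1\le i<j\le N}V(x_j-x_i)+\text{const},\qquad \mathcal U=\sum_{j\in\mathbb Z}U(x_j).\tag{3}$$

Wave functions vanish on $\partial\mathcal C$ and are invariant under the relabelling $x_j\to x_{j+1}$. This describes bosons; Fermi statistics only shifts $\varphi$ by $(N-1)\pi$. The pair potential is $V(r)=-g\ln\sin(\pi r/N)$, with $g=2\pi^2(\rho_s\xi d/m)^2$. Apart from smoothness and $V(r)=V(N-r)$, we use only

$$V''(r)\ge\frac{g\pi^2}{N^2\sin^2(\pi r/N)}=\sum_{n\in\mathbb Z}\frac{g}{(r+nN)^2}.\tag{4}$$

We assume

$$g>24,\qquad \hat U:=\int U(x)e^{-2\pi ix}dx\neq0 .$$

The first condition holds if an area $\xi d$ contains more than about $1.1$ atoms. The second holds, for example, for any bump or dimple narrower than half a spacing. Because of the hard core, $\sum_j(|U|+|U'|+|U''|)(x_j)\le M$ on $\mathcal C$, with $M$ independent of $N$. The letters $c,C$ denote positive constants that depend only on $g,b,U$.

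Write $x_j=j+X+v_j$ with $\sum_{j=1}^Nv_j=0$. Relabelling sends $X\to X+1$ and permutes the $v_j$ cyclically, and

$$H=\frac1{2N}(-i\partial_X-\varphi)^2+K+\lambda\,\mathcal U(X,v),\qquad K=-\tfrac12\Delta_v+W.\tag{5}$$

We fix the constant in $W$ so that the normalized ground state $\psi>0$ of $K$ has zero energy. Averages over $\psi^2$ are written $\langle\cdot\rangle$.

The vortex flux is the number of vortices crossing a section of the torus per unit time in the rotating frame. In a ground state $\Psi$ of energy $E(\varphi)$ it is

$$J=N^{-1}\big(\Psi,(-i\partial_X-\varphi)\Psi\big).\tag{6}$$

This is the circulation whose arrest is inferred in [3] from $\varphi=0$. It equals $-E'(\varphi)$ wherever the derivative exists. With $E_0=E(0)$ we have

$$E_0\le E(\varphi)\le E_0+\frac{\pi^2}{2N},\qquad |J|\le\frac\pi N.\tag{7}$$

The first inequality is the diamagnetic inequality. The second follows from the trial state $e^{2\pi inX}\Psi_0$, where $\Psi_0>0$ is the ground state at $\varphi=0$. Using $\Psi$ as a trial state at $\varphi+NJ$ gives $E_0\le E(\varphi)-NJ^2/2$, and hence the third. By Bloch's theorem, $E_0$ is also the bottom of the spectrum on $\mathcal C$ when no relabelling condition is imposed.

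By Eqn.(4), the Hessian of $W$ in $v$ is at least $\omega^2=g\pi^2/N$. Hence $-\ln\psi-\omega|v|^2/2$ is convex and $K$ has a gap of at least $\omega$ [11]. Since $\omega>\pi^2/2N$, the clean ring has

$$J=(2\pi n-\varphi)/N,$$

where $n$ is the integer nearest to $\varphi/2\pi$. Its flux vanishes only at isolated frequencies, one of which is $\Omega_C$. A defect changes this as follows.

**Theorem.** *There are $\lambda_0,c,C>0$ such that, for all $N\ge2$, all $0\le\lambda\le\lambda_0$, every $\Omega$ and every ground state,*

$$|J|\le\frac CN\exp\big(-c\sqrt\lambda\,N^{1/2-C\sqrt\lambda}\big),\tag{8}$$

$$|J|\le\frac CN\exp\big(-c\sqrt{\lambda N}\big)\qquad\text{if }\lambda\ln N\le c.\tag{9}$$

*Conversely,*

$$\sup_\Omega|J|\ge\frac cN\exp\big(-C\sqrt{\lambda N}-C\lambda\sqrt N\ln N\big).\tag{10}$$

The next three sections contain the proof.

**Convexity and the vortex crystal**

For an open convex set $O\subset\mathcal C$ and a bounded continuous potential $Q$, let $\mathcal E(Q,O)$ be the bottom of the Dirichlet spectrum of $-\frac12\Delta+Q$ on $O$. It is $+\infty$ if $O$ is empty. We write $x\vee y$ and $x\wedge y$ for the componentwise maximum and minimum. The set $\mathcal C$ is closed under both.

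**Lemma 1.** *(a) Let $0<\theta<1$. If $Q(\theta x+(1-\theta)y)\le\theta Q_1(x)+(1-\theta)Q_0(y)$ for all $x\in O_1$, $y\in O_0$, then*
$$\mathcal E(Q,\mathcal C)\le\theta\,\mathcal E(Q_1,O_1)+(1-\theta)\,\mathcal E(Q_0,O_0).$$
*(b) If $Q(x\vee y)+Q(x\wedge y)+\Gamma\le Q(x)+Q(y)$ for all $x\in O_1$, $y\in O_0$, then*
$$2\mathcal E(Q,\mathcal C)+\Gamma\le\mathcal E(Q,O_1)+\mathcal E(Q,O_0).$$

*Proof.* By exhaustion we may take $O_0,O_1$ bounded. On a bounded $O$, $\mathcal E=-\lim_{T\to\infty} T^{-1}\ln(1,e^{-T(-\Delta/2+Q)}1)$. By the Trotter formula, this matrix element is a limit of integrals over discrete paths in $O$ with weight proportional to
$$\exp\Big\{-\sum_k|x^{k+1}-x^k|^2/2\tau-\tau\sum_kQ(x^k)\Big\}.$$
The Gaussian factor is log-concave. Its product over two paths does not decrease when they are replaced by their maximum and minimum.

For (a) we apply the Prékopa–Leindler inequality [11]: $F(\theta x+(1-\theta)y)\ge F_1(x)^\theta F_0(y)^{1-\theta}$ implies the same inequality between the integrals. For (b) we apply the four functions theorem [13]: $F_1(x)F_0(y)\le F(x\vee y)F(x\wedge y)$ implies $\int F_1\int F_0\le(\int F)^2$. The new paths stay in a bounded part of $\mathcal C$ independent of $T$. As $\tau\to0$, their total weight is therefore at most a constant times $e^{-T\mathcal E(Q,\mathcal C)}$. Letting $T\to\infty$ gives both claims. ∎

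We use part (a) as an infimum convolution inequality, in the manner of [14]. Put
$$D_\theta(x,y)=\theta^{-1}\big[\theta W(x)+(1-\theta)W(y)-W(\theta x+(1-\theta)y)\big],$$
which is unchanged by translating $x$ or $y$. For a bounded continuous $B$, let $\tilde B(y)=\inf_{x\in O}[B(x)+D_\theta(x,y)]$. Apply (a) with $Q=W$, $Q_1=W+B$, $Q_0=W-\theta\tilde B/(1-\theta)$ and $O_0=\mathcal C$. Bounding $\mathcal E(Q_0,\mathcal C)$ with $\psi$ times a very wide function of $X$ gives

$$\mathcal E(W+B,O)\ge\Big\langle\inf_{x\in O}\big[B(x)+D_\theta(x,y)\big]\Big\rangle,\tag{11}$$

where the average is over $y$.

Let $\delta=x-y$ and $\zeta_{ir}=|\delta_{i+r}-\delta_i|/(y_{i+r}-y_i)$. On the segment from $y$ to $x$, each distance is at most $1+\zeta_{ir}$ times its value at $y$. Eqn.(4) then gives

$$D_\theta(x,y)\ge\frac{(1-\theta)g}{2}\sum_{i=1}^N\sum_{r\ge1}\Big(\frac{\zeta_{ir}}{1+\zeta_{ir}}\Big)^2.\tag{12}$$

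The quadratic form $\sum_{i,r}(\delta_{i+r}-\delta_i)^2/r^2$ has Fourier multiplier $\Lambda(k)=|k|(2\pi-|k|)/2$, where $k\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]$. We use the unitary Fourier transform. For a real vector $p$ with zero sum, set $\hat h_k=\hat p_k/\Lambda(k)$ and $\|p\|_*^2=\sum_{k\ne0}|\hat p_k|^2/\Lambda(k)$. Then $p\cdot\delta=\sum_{i,r}(h_{i+r}-h_i)(\delta_{i+r}-\delta_i)/r^2$, so that

$$(p\cdot\delta)^2\le Z_p(y)\sum_{i,r}\zeta_{ir}^2,\qquad Z_p(y)=\sum_{i,r}\frac{(h_{i+r}-h_i)^2(y_{i+r}-y_i)^2}{r^4},\qquad\langle Z_p\rangle\le\beta\|p\|_*^2.\tag{13}$$

Here $\beta=\langle(y_{j+1}-y_j)^2\rangle$, and the last step is Minkowski's inequality. Cyclic symmetry gives $\langle v_j\rangle=0$ and $\beta\le1+4\sigma^2$, where $\sigma^2=\langle v_j^2\rangle$.

The next lemma gives the crystalline order expected from [10], in the form that we need.

**Lemma 2.** *For every $N$ and every $k\neq0$,*
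$$\langle|\hat v_k|^2\rangle\le\sqrt{\frac{\beta}{4g\Lambda(k)}},\qquad\sigma^2\le\sigma_g^2:=\frac{1+\sqrt{1+2g}}{4g}<\frac1{12},\qquad\langle e^{2\pi iv_j}\rangle\ge\frac{1-12\sigma_g^2}2.\tag{14}$$

*Proof.* Take $B=tF$ with $F=p\cdot v$ and $O=\mathcal C$ in Eqn.(11), and let $t\to0$ at fixed $N$. Since $W$ is uniformly convex in $v$, only $\zeta_{ir}=O(t)$ matters in the infimum. By Eqns.(12) and (13), the right side is at least $-t^2\langle Z_p\rangle(1+O(t))/[2(1-\theta)g]$. The left side is $-t^2(F\psi,K^{-1}F\psi)+O(t^3)$. Letting $\theta\to0$, we obtain
$$(F\psi,K^{-1}F\psi)\le\beta\|p\|_*^2/2g.$$
Also $(F\psi,KF\psi)=|p|^2/2$. The Schwarz inequality between these two sum rules [15] gives $\langle F^2\rangle^2\le\beta|p|^2\|p\|_*^2/4g$. Taking sine and cosine modes for $p$ proves the first bound.

The function $[k(2\pi-k)]^{-1/2}$ is convex on $(0,2\pi)$ and has mean $1/2$. Summing over the modes therefore gives $\sigma^2\le\sqrt{\beta/8g}$. Thus $8g\sigma^4\le1+4\sigma^2$, which is the second bound.

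The density of $v_j$ is even by reflection symmetry, and log-concave as a marginal of $\psi^2$ [11]. It is therefore a mixture of uniform densities on intervals $[-a,a]$, in which $a^2$ has mean $3\sigma^2$. For all $t$,
$$\frac{\sin t}{t}\ge\frac12\Big(1-\frac{t^2}{\pi^2}\Big).$$
Indeed, the product $\prod_{n\ge2}(1-t^2/n^2\pi^2)$ decreases on $[0,2\pi]$ and equals $1/2$ at $\pi$, and for $|t|>2\pi$ the right side is below $-1$. Putting $t=2\pi a$ and averaging proves the third bound. ∎

The mean defect energy $f(X)=\langle\mathcal U(X,\cdot)\rangle$ has period 1. Its first Fourier coefficient is $\hat U\langle e^{2\pi iv_j}\rangle$. Hence

$$\max f-\min f\ge\Delta:=|\hat U|(1-12\sigma_g^2)>0.\tag{15}$$

**Pinning barrier and its growth with scale**

Let $e(O)=\mathcal E(W+\lambda\mathcal U,O)-E_0\ge0$, and define the displacement of a block of $\ell$ vortices by
$$Y_\ell(x)=\frac1\ell\sum_{j=1}^\ell(x_j-j).$$
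Then $|\nabla Y_\ell|^2=1/\ell$ and $Y_N=X$. We say that there is a *barrier of width $w$ and height $\eta$ at scale $\ell$* if $e(\{Y_\ell\in I\})\ge\eta$ for some open interval $I$ of length $w$.

Our aim is a barrier at scale $N$. The compliance of a block grows like $\ln\ell$, so a direct estimate works only while $\lambda\ln\ell$ is small.

**Lemma 3.** *There are positive constants $c_1,C_1$ and $w_0\le1$ with the following property. If $C_1\le\ell\le N$, $\lambda\ln\ell\le c_1$ and $\lambda N\ge C_1$, there is a barrier of width $w_0$ and height $\lambda\Delta/2$ at scale $\ell$.*

*Proof.* Take as trial state $\psi$ times a function of $X$ supported in an interval of length $\Delta/8M$ about a minimum of $f$. For $C_1$ large this gives $E_0\le\lambda(\min f+\Delta/4)$.

Let $a\in[0,1)$ be a maximum of $f$. We apply Eqn.(11) with $\theta=1/2$, $B=\lambda\mathcal U$ and $O=\{|Y_\ell-a|<\nu\}$, and translate $y$ so that $y_j=j+a+v_j$. A bar denotes the average over $1\le j\le\ell$. For $|j|\le m$, let $p_j$ be the vector with $p_j\cdot\delta=\delta_j-\bar\delta$.

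The form factor $s_\ell(k)=\ell^{-1}\sum_{j=1}^\ell e^{ijk}$ obeys $|s_\ell|\le\min(1,\pi/\ell|k|)$ and $|e^{ijk}-s_\ell|\le\min(2,(\ell+m)|k|)$. Since $\Lambda(k)\ge\pi|k|/2$, Eqns.(13) and (14) give
$$\langle\bar v^2\rangle\le C\ell^{-1/2},\qquad\langle Z_{p_j}\rangle\le C_m\ln\ell .$$
Call $y$ good if
$$|v_{\pm m}|\le m-r_0-2,\qquad|\bar v|\le\nu,\qquad Z_{p_j}(y)\le L\ln\ell\quad\text{for all }|j|\le m.$$
We first choose $m$ large. We then choose $\nu\le1/3$ with $3\nu(2m+1)M\le\Delta/8$, and finally $L$ and $C_1$ large. By Markov's inequality, this can be done so that $y$ fails to be good with probability at most $\Delta/16M$.

Let $y$ be good and $x\in O$. If $D_{1/2}\ge2\lambda M$, then $\lambda\mathcal U(x)+D_{1/2}\ge\lambda\mathcal U(y)$. Otherwise, for $c_1$ small, Eqn.(12) forces all $\zeta_{ir}\le1$ and $\sum\zeta_{ir}^2\le32\lambda M/g$. Eqn.(13) then gives
$$|\delta_j-\bar\delta|^2\le32Lc_1M/g\le\nu^2\qquad(|j|\le m),$$
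again for $c_1$ small. Also $|\bar\delta|=|Y_\ell(x)-a-\bar v|\le2\nu$, so $|\delta_j|\le3\nu$ for $|j|\le m$. The vortices with $|j|\ge m$ miss the defect in both configurations. Hence $|\mathcal U(x)-\mathcal U(y)|\le\Delta/8$.

If $y$ is not good, we use $\mathcal U(x)\ge\mathcal U(y)-2M$. Since $\langle\mathcal U(y)\rangle=\max f$, we obtain $\mathcal E(W+\lambda\mathcal U,O)\ge\lambda(\max f-\Delta/4)$. Eqn.(15) now gives the claim with $w_0=2\nu$. ∎

At fixed $\lambda$, Lemma 3 cannot reach the scale $N$ of a large ring. We therefore show that a barrier survives a doubling of the scale. If it did not, two low-energy states on opposite sides of it could be made to cross by a small translation. Uncrossing them would gain more energy than the translation costs.

Put $\varepsilon=\sqrt{(M+3)\lambda}$, and take $\lambda_0$ so small that $\varepsilon\le1/80$.

**Lemma 4.** *Let $\ell<\ell'\le\min(2\ell,N)$. A barrier of width $w\le1$ and height $\eta$ at scale $\ell$ implies a barrier at scale $\ell'$ of width $(1-5\varepsilon)w$ and height*
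$$\min(\eta,\lambda w^2)-\frac{C}{\ell\lambda w^2}.$$

*Proof.* Let the given interval be $I=(a,a+w)$, and write $S(x)=x_{\ell'}-x_1$. For real $t$ define the convex sets
$$A_t=\{Y_\ell<a+\varepsilon w,\ \ Y_{\ell'}>t,\ \ S<4\ell\},$$
$$B_t=\{Y_\ell>a+(1-\varepsilon)w,\ \ Y_{\ell'}<t+(1-4\varepsilon)w,\ \ S<4\ell\}.$$

*Translation.* Let $O+s$ be the set $O$ with every vortex moved by $s$. Only $\mathcal U$ changes under this move, and $|\mathcal U(x+s)+\mathcal U(x-s)-2\mathcal U(x)|\le Ms^2$. Translating one trial state in both directions gives $e(O+s)+e(O-s)\le2e(O)+\lambda Ms^2$. Since $e\ge0$,

$$e(O+s)\le2e(O)+\lambda Ms^2.\tag{16}$$

*Uncrossing.* Take $s=(1-3\varepsilon)w$, $x\in A_t+s$ and $y\in B_t$. The average of $\delta=x-y$ over the first $\ell$ labels is below $-\varepsilon w$. Its average over the first $\ell'$ labels is above $\varepsilon w$. The positive and negative parts $\delta_j^\pm$ therefore each sum to at least $\ell\varepsilon w$ over $1\le j\le\ell'$.

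Replace $x,y$ by $x\vee y$, $x\wedge y$. The total defect energy does not change, since $\mathcal U$ is a one-body sum. Neither does the total energy of a pair with $\delta_i\delta_j\ge0$. A pair with $\delta_i>0>\delta_j$ lowers its total energy by
$$\int_{y_i}^{x_i}\!\!\int_{x_j}^{y_j}V''(|z-z'|)\,dz'\,dz\ \ge0 .$$
For $i,j\le\ell'$ the distances in this integral are below $4\ell$, so it is at least $g\,\delta_i^+\delta_j^-/16\ell^2$. The total gain is thus at least $g\varepsilon^2w^2/16\ge\varepsilon^2w^2$.

Lemma 1(b) gives $e(A_t+s)+e(B_t)\ge\varepsilon^2w^2$. With Eqn.(16) and the definition of $\varepsilon$, this becomes $2e(A_t)+e(B_t)\ge3\lambda w^2$. Hence

$$\max\{e(A_t),e(B_t)\}\ge\lambda w^2\qquad\text{for every }t.\tag{17}$$

*The new interval.* The function $e(A_t)$ is nondecreasing in $t$, and $e(B_t)$ is nonincreasing. Since $Y_\ell-Y_{\ell'}$ is bounded on $\mathcal C$, $A_t$ is empty for large $t$ and $B_t$ is empty for large $-t$. So $\{t:e(A_t)\ge\lambda w^2\}$ and $\{t:e(B_t)\ge\lambda w^2\}$ are nonempty and extend to $+\infty$ and $-\infty$ respectively. By Eqn.(17) they cover $\mathbb R$. We can therefore pick $t_A$ in the first and $t_B$ in the second with $t_A-t_B\le\varepsilon w$. The interval
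$$I'=\big(t_A,\ t_B+(1-4\varepsilon)w\big)$$
has length at least $(1-5\varepsilon)w$.

*Stretched blocks.* By Lemma 2 and Chebyshev's inequality, $S(y)\le2\ell$ with probability at least $1-4\sigma^2\ge2/3$. For such $y$ and for $S(x)>3\ell$, the pair $(1,\ell')$ alone gives $D_{1/2}\ge g/36$ in Eqn.(12). Eqn.(11) and $E_0\le\lambda M$ then give
$$e(\{S>3\ell\})\ge g/54-2\lambda M\ge\lambda w^2 .$$

*Localization.* The set $\{Y_{\ell'}\in I'\}$ is covered by $A_{t_A}$, $B_{t_B}$, $\{Y_\ell\in I\}$ and $\{S>3\ell\}$. On each of these $e\ge\min(\eta,\lambda w^2)$. We take a subordinate partition $\sum\chi_i^2=1$ built from functions of $Y_\ell$ varying on the scale $\varepsilon w$ and functions of $S$ varying on the scale $\ell$. By the IMS formula [16], localizing costs at most
$$\tfrac12\sup\sum_i|\nabla\chi_i|^2\le\frac{C}{\ell\varepsilon^2w^2}+\frac C{\ell^2}\le\frac{C}{\ell\lambda w^2}.\qquad∎$$

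We now iterate. Let $c_2=\min(1,\Delta/2)$. We may assume $\lambda N\ge C_1$, since otherwise Eqns.(8) and (9) follow from Eqn.(7). If $\lambda\ln N\le c_1$, Lemma 3 applies directly with $\ell=N$.

If $\lambda\ln N>c_1$, put $\ell_0=\lceil\lambda^{-3}\rceil$. For $\lambda_0$ small, $\ell_0<N$ and Lemma 3 applies at scale $\ell_0$. Set $\ell_n=2^n\ell_0$ and $w_n=(1-5\varepsilon)^nw_0$. Lemma 4 turns a barrier of width $w_n$ and height $c_2\lambda w_n^2$ into one of width $w_{n+1}$ and height $c_2\lambda w_{n+1}^2$, provided that
$$\frac{C}{\ell_n\lambda w_n^2}\le5\varepsilon c_2\lambda w_n^2 .$$
It is enough that $\ell_nw_n^4\ge C'\lambda^{-5/2}$ for a suitable constant $C'$. This holds at $n=0$ for $\lambda_0$ small. It persists because $2(1-5\varepsilon)^4>1$. The scale $N$ is reached in at most $\log_2N$ steps.

In both cases there is a barrier at scale $N$ of width $w$ and height $\eta=c_2\lambda w^2$, where

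$$w=w_0\quad\text{if }\lambda\ln N\le c_1,\qquad w\ge w_0N^{-9\varepsilon}\quad\text{otherwise}.\tag{18}$$

**Tunnelling and the vanishing of the flux**

Let $\mu(X)$ be the lowest eigenvalue of $K+\lambda\mathcal U(X,\cdot)$. The flux must tunnel through the region where $\mu$ exceeds the energy. The following inequality expresses this without any adiabatic approximation.

**Lemma 5.** *If $2N(\mu(X)-E(\varphi))\ge q^2>0$ on an interval of length $L\le1$, then*
$$|J|\le\frac{E(\varphi)-\min\mu}{\sinh qL}.\tag{19}$$

*Proof.* Regard $\Phi=e^{-i\varphi X}\Psi$ as a function of $X$ with values in $L^2(dv)$. It satisfies $\Phi''=2N(K+\lambda\mathcal U-E)\Phi$. The density $n(X)=\|\Phi\|^2$ has period 1 and unit integral over a period. The quantity $\mathrm{Im}(\Phi,\Phi')$ is independent of $X$, and equals $NJ$ by Eqn.(6). Differentiating $n$ twice,
$$n''\ge2\|\Phi'\|^2+4N(\mu-E)n .$$
The total decrease of $n'$ over a period is therefore at most $4N(E-\min\mu)$. By periodicity, so is its total increase.

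On the given interval,
$$n''\ge2\|\Phi'\|^2+2q^2\|\Phi\|^2\ge4q\,|(\Phi,\Phi')|=2q\sqrt{n'^2+4N^2J^2}.$$
If $J\neq0$, put $n'=2N|J|\sinh u$. Then $u'\ge2q$, so $n'$ increases across the interval by at least $4N|J|\sinh qL$. Comparing the two estimates gives Eqn.(19). ∎

To apply this, let $X_0$ lie in the middle half of the barrier interval of Eqn.(18). Take as trial state the eigenfunction belonging to $\mu(X_0)$, multiplied by $\cos(\pi(X-X_0)/2\rho)$ on $|X-X_0|<\rho\le w/4$. The term linear in $X-X_0$ averages to zero, and we find
$$E_0+\eta\le\mu(X_0)+\frac{\lambda M\rho^2}{2}+\frac{\pi^2}{8N\rho^2}.$$
Choose $\rho=cw$ with $\lambda M\rho^2/2\le\eta/4$. If $\lambda Nw^4$ exceeds a suitable constant, Eqn.(7) gives $\mu(X_0)-E(\varphi)\ge\eta/2$. Lemma 5 then applies with $q^2=N\eta$ and $L=w/2$. Since $E(\varphi)-\min\mu\le2\lambda M+\pi^2/2N$,

$$|J|\le\frac CN(1+\lambda N)\exp\big(-c\,w^2\sqrt{\lambda N}\big).\tag{20}$$

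If $\lambda Nw^4$ is below that constant, Eqn.(20) follows from Eqn.(7).

In the first case of Eqn.(18), $w$ is a constant. In the second case $\lambda>c_1/\ln N$, so $w^2\sqrt{\lambda N}\ge cN^{1/4}$. In both cases the factor $1+\lambda N$ can be absorbed into the exponential. This proves Eqns.(8) and (9).

For Eqn.(10) we compare $\Psi_0$ with $\psi$. Let $P_t=\psi^{-1}e^{-tK}\psi$, with kernel $k_t(v,v')$ relative to $\psi^2dv$. This is the semigroup of a diffusion with drift $\nabla\ln\psi$, and $-\mathrm{Hess}\ln\psi\ge\omega$. It therefore obeys Wang's Harnack inequality [17],
$$(P_tF(v))^2\le P_t(F^2)(v')\,\exp\frac{2\omega|v-v'|^2}{e^{2\omega t}-1}.$$
We have $|v-v'|^2\le4N^3$. Averaging over $v'$ and maximizing over normalized $F$ gives $k_T(v,v)\le3/2$ for all $T\ge T_1:=C\sqrt N\ln N$. Since $k_T-1$ is a positive semidefinite kernel, $1/2\le k_T\le3/2$ everywhere.

Now $\Psi_0=e^{TE_0}e^{-TH}\Psi_0$ at $\varphi=0$. By the Feynman–Kac formula, the kernel of $e^{-TH}$ is within a factor $e^{\lambda MT}$ of the clean kernel. The clean kernel is the product of that of $e^{-TK}$ and a Gaussian in $X$ of variance $T/N$. The function $\int\Psi_0\psi\,dv$ has period 1, so this Gaussian may be periodized. Its maximum is then at most $Ce^{CN/T}$ times its minimum. Hence
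$$\Theta:=\frac{\sup\Psi_0/\psi}{\inf\Psi_0/\psi}\le C\exp(C\lambda T+CN/T).$$
With $T=\max\{T_1,\min(N,\sqrt{N/\lambda})\}$, the exponent is at most $C(1+\sqrt{\lambda N}+\lambda\sqrt N\ln N)$.

Writing trial states as $F\Psi_0$, we have
$$E(\pi)-E_0=\inf_F\frac{\frac12\int\sum_j|(-i\partial_j-\pi/N)F|^2\,\Psi_0^2}{\int|F|^2\,\Psi_0^2}.$$
Replacing $\Psi_0$ by $\psi$ changes this quotient by at most a factor $\Theta^2$, as in [18]. After the replacement the infimum is the clean value $\pi^2/2N$. Since $J=-E'$ almost everywhere,
$$\sup_\Omega|J|\ge\frac{E(\pi)-E_0}{\pi}\ge\frac{\pi}{2N\Theta^2}.$$
This is Eqn.(10), and the theorem is proved.

**Defect transport and the Berry phase**

To define a Berry phase [19] one must specify a cycle of the Hamiltonian. Following [2], we move the pinning potential, $U(x)\to U(x-s)$, and take it once round the torus, $0\le s\le N$. The ground state becomes $\Psi_s=\Psi(X-s,v)$. This family is closed, because $N$ relabellings restore $v$. Using Eqn.(6), we find

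$$\gamma=i\int_0^N(\Psi_s,\partial_s\Psi_s)\,ds=N(\Psi,-i\partial_X\Psi)=N\varphi+N^2J\pmod{2\pi}.\tag{21}$$

This relation between the Berry phase and the vortex flux is exact for all $N$, $\lambda$ and $\Omega$. In the clean ring the two terms add up to $2\pi Nn$, and the phase is trivial.

In the pinned ring the theorem makes the second term negligible. Let $N_a=\pi R^2\rho_s/m$ be the number of atoms that a disc of radius $R$ holds at the density $\rho_s$. Then $m_vR^2\Omega_C/\hbar=N_a$, and Eqns.(2), (8) and (21) give

$$\gamma=-2\pi NN_a\Big(1-\frac\Omega{\Omega_C}\Big)+O\Big(N\,e^{-c\sqrt\lambda\,N^{1/2-C\sqrt\lambda}}\Big)\pmod{2\pi},\tag{22}$$

uniformly in $\Omega$. If the ground level is degenerate, Eqn.(8) holds for every state in it, so the holonomy matrix equals this scalar phase up to the same error.

Eqn.(22) has the linear form $n\pi(1-\Omega/\Omega_C)$ proposed in [3], and fixes the coefficient as $2NN_a$, up to orientation. At $\Omega=0$ it gives the Haldane–Wu phase [1] for each of the $N$ vortices. Eqn.(21) also shows that the departure from the linear law is exactly $N^2J$. The law holds because the pinned vortices carry almost no flux.

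**Conclusions**

We have shown that one weak defect suppresses the flux of a ring of quantum vortices at every rotation frequency, so that the Magnus and rotational fields need not be balanced. For a defect of fixed small strength, the suppression is a stretched exponential in the number of vortices. The threshold is $\lambda\sim1/N$: the largest flux keeps its clean order of magnitude while $\lambda N$ is bounded, and becomes negligible when $\lambda N\to\infty$. For $\lambda\le(\ln N)^{-2}$, Eqns.(9) and (10) determine the exponent $\sqrt{\lambda N}$ up to constant factors. This is the form suggested by rigid tunnelling of the ring [8]. In the pinned state, the Berry phase measures the net field acting on the vortices.

These results concern the ground state of the single-file model (3) with a weak defect. At fixed $\lambda$ they place the stretching exponent between $1/2-C\sqrt\lambda$ and $1/2$. Its exact value, and the case of a strong defect, are left open.
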